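\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\hM}{\widehat{M}}

\begin{document}
\title[Volume entropy rigidity]{An elementary proof of volume entropy rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Consider a closed connected Riemannian manifold $M$ of dimension $n\geq2$ and a regular Riemannian covering $\wM\to M$ with deck group $G$. Write $B(x,r)$ for the closed balls of $\wM$. Their exponential growth rate
\[
v=\lim_{r\to\infty}\frac1r\ln\vol B(x,r)
\]
exists and does not depend on $x$ (Manning \cite{M}). It is called the volume entropy of $\wM$.

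Ledrappier and Wang \cite{LeW} studied $v$ through a Patterson--Sullivan measure on the Busemann boundary $\partial\hM$. They obtained the following formula, whose notation is recalled in Section 2.

\begin{theorem}[\cite{LeW}]\label{formula}
If $\wM$ is noncompact, then $X_M=(\wM\times\partial\hM)/G$ carries a probability measure $\nu$ with
\[
\int\dv Y\,d\nu=v\int\langle Y,\nabla\xi\rangle\,d\nu
\]
whenever $Y$ is a continuous vector field, tangent to the leaves and $C^1$ along them.
\end{theorem}

From it they deduced their main result, which Knieper \cite{K} had proved in negative curvature.

\begin{theorem}[\cite{LeW}]\label{rigid}
Assume $\Ric\geq-(n-1)$. Then every regular covering of $M$ has $v\leq n-1$, and $v=n-1$ forces $M$ to have constant curvature $-1$. Conversely, the universal covering of a manifold of constant curvature $-1$ has $v=n-1$.
\end{theorem}

The converse has to be stated for the universal covering, as the example $\wM=M$ shows. It fails for every other regular covering (Remark \ref{cover}).

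The simplest earlier proof of Theorem \ref{rigid} that we know is due to Liu \cite{Liu}. He replaces the measure $\nu$ by a covering argument in large annuli. Both proofs construct a limit $\xi$ of normalized distance functions with $\Delta\xi=n-1$ in the sense of distributions. Both then rely on elliptic regularity, on the Bochner formula and the warped product splitting of Li and J.~Wang \cite{LiW}, and on a curvature computation showing that the fiber is flat. Quantitative and nonsmooth versions of the theorem were later proved in \cite{CRX} and \cite{C}.

The purpose of this paper is to give a proof that needs no horofunction, no partial differential equation and no splitting theorem. It starts from the classical fact that $\vol B(x,r)\geq ce^{vr}$ for large $r$. When $v=n-1$, three short steps follow.
\begin{itemize}
\item At each point there is a set of directions of positive measure in which the polar volume density is not $o(e^{(n-1)t})$. This is dominated convergence.
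\item Along each of these geodesics the radial sectional curvatures tend to $-1$. This comes from the Riccati equation.
\item Because the Liouville measure is invariant, these curvatures equal $-1$ along almost all of these geodesics. That is a polynomial condition on the direction, so it holds in every direction.
\end{itemize}

The ingredients have precedents. The lower bound on volume comes from submultiplicativity, which appears in \cite[Section 2]{LeW} as a way to identify the critical exponent of the Poincar\'e series. Combining the Riccati equation with the invariance of the Liouville measure goes back to Hopf \cite{H} and Green \cite{G} for manifolds without conjugate points; see also Freire and Ma\~n\'e \cite{FM}. Volume growth is related to sets of directions of positive measure in Zimmer's work \cite{Z} on asymptotically harmonic manifolds. We have not found the present combination in the literature.

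The same steps prove the other two rigidity theorems of \cite{LeW}. Write $K$ for sectional curvature. On a K\"ahler manifold, the bisectional curvature bound $K_{\mathbb C}\geq-2$ of \cite{LeW} is normalized so that it gives
\begin{equation}\label{bisec}
K(u,Ju)\geq-4,\qquad K(u,e)+K(u,Je)\geq-2
\end{equation}
for unit vectors $u,e$ with $e\perp u,Ju$. We use only these inequalities.

\begin{theorem}[\cite{LeW}]\label{kahler}
Assume that $M$ is K\"ahler, of complex dimension $m$, with $K_{\mathbb C}\geq-2$. Then $v\leq2m$, and $v=2m$ forces $M$ to be complex hyperbolic with holomorphic sectional curvature $-4$.
\end{theorem}

\begin{theorem}[\cite{LeW}]\label{quat}
Assume that $M$ is quaternionic K\"ahler, of dimension $4m\geq8$, with scalar curvature $-16m(m+2)$. Then $v\leq4m+2$, and $v=4m+2$ forces $M$ to be quaternionic hyperbolic.
\end{theorem}

In both cases the converse again holds for the universal covering.

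Section 2 contains the lower bound on volume (Lemma \ref{growth}) and, as a by-product, a short proof of Theorem \ref{formula}, which is not used afterwards. The whole proof of Theorem \ref{rigid} consists of Lemma \ref{growth} and Section 3. Theorems \ref{kahler} and \ref{quat} are proved in Section 4.

\section{Volume growth and construction of the measure}

No curvature assumption is made in this section.

\begin{lemma}\label{growth}
There is $c>0$ such that $\vol B(x,r)\geq ce^{vr}$ for all $x\in\wM$ and all large $r$.
\end{lemma}

\begin{proof}
Put $V(r)=\sup_x\vol B(x,r)$ and $a=\inf_x\vol B(x,1)$, and let $D$ be the diameter of $M$. Every $G$-orbit meets every ball of radius $D$. Hence $a>0$ and $V(r)\leq\vol B(x,r+D)$ for all $x$.

If $z\in B(x,r+s)$, a minimizing geodesic from $x$ to $z$ contains a point $p$ with $d(x,p)\leq r$ and $d(p,z)\leq s$. Then $B(p,1)\subset B(x,r+1)\cap B(z,s+1)$. Integrating in $z$ and using Fubini's theorem,
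\begin{align*}
a\vol B(x,r+s)&\leq\int_{\wM}\vol\bigl(B(x,r+1)\cap B(z,s+1)\bigr)\,dz\\
&=\int_{B(x,r+1)}\vol B(y,s+1)\,dy\leq V(r+1)V(s+1).
\end{align*}
So $W(r)=V(r+2)/a$ satisfies $W(r+s)\leq W(r)W(s)$. For $r>0$ this gives $W(r)\geq\lim_{k\to\infty}W(kr)^{1/k}=e^{vr}$, and therefore $\vol B(x,r+2+D)\geq ae^{vr}$.
\end{proof}

The reader interested only in rigidity can now pass to Section 3.

Suppose that $\wM$ is noncompact and fix $o\in\wM$. Identify $y\in\wM$ with the function $\xi_y=d(y,\cdot)-d(y,o)$. The closure $\hM$ of these functions under locally uniform convergence is a compact metrizable space of $1$-Lipschitz functions vanishing at $o$, and $\partial\hM=\hM\setminus\wM$. The action of $G$ extends to $\hM$ by $(g\xi)(z)=\xi(g^{-1}z)-\xi(g^{-1}o)$. A vector field as in Theorem \ref{formula} is a $G$-equivariant map $(x,\xi)\mapsto Y(x,\xi)\in T_x\wM$ that is continuous together with its first derivatives in $x$. Divergence and gradient are taken in $x$.

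As in \cite{LeW}, the measure comes from Patterson's construction \cite{P}. Lemma \ref{growth} makes his auxiliary weight function unnecessary.

\begin{proof}[Proof of Theorem \ref{formula}]
For $s>v$ let
\[
P(s)=\int_{\wM}e^{-sd(o,y)}\,dy=s\int_0^\infty e^{-sr}\vol B(o,r)\,dr<\infty.
\]
Then $P(s)\to\infty$ as $s\downarrow v$. This follows from Lemma \ref{growth} if $v>0$, and from $\vol\wM=\infty$ if $v=0$. Regard $\mu_s=P(s)^{-1}e^{-sd(o,y)}dy$ as a probability measure on $\hM$, and let $\mu$ be a weak limit along a sequence $s_k\downarrow v$.

The set $O_r=\{\xi\in\hM:\min_{B(o,r)}\xi>-r\}$ is open, and it contains $\xi_y$ exactly when $d(o,y)<r$. Since balls are compact, it follows that $\bigcup_rO_r=\wM$. Also
\[
\mu(O_r)\leq\liminf_{k\to\infty}\frac{\vol B(o,r)}{P(s_k)}=0.
\]
Thus $\partial\hM$ is compact and carries $\mu$.

On $\wM\times\hM$ the measures $e^{-s\xi(x)}dx\,d\mu_s(\xi)=P(s)^{-1}e^{-sd(x,y)}dx\,dy$ are $G$-invariant. Along $s_k$ they converge, on compactly supported continuous functions, to $e^{-v\xi(x)}dx\,d\mu(\xi)$. This limit is therefore invariant, and it descends to a finite nonzero measure on $X_M$. Let $\nu$ be its normalization.

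By a partition of unity on $M$, we may assume that $Y$ is supported over a compact subset of an evenly covered open set. Let $\Omega\subset\wM$ be one sheet over that set. For each $\xi$, the field $e^{-v\xi}Y(\cdot,\xi)$ is Lipschitz with compact support in $\Omega$, so
\[
0=\int_\Omega\dv\bigl(e^{-v\xi}Y\bigr)\,dx=\int_\Omega\bigl(\dv Y-v\langle Y,\nabla\xi\rangle\bigr)e^{-v\xi}\,dx.
\]
Integration against $\mu$ finishes the proof.
\end{proof}

\section{The rigidity theorem}

We begin with the standard description of polar coordinates; see \cite{Ch,Pe}. Let $\phi_t$ be the geodesic flow on the unit tangent bundle $SM$. For $u\in SM$ let $R_u=R(\cdot,u)u$, a symmetric endomorphism of $u^\perp$ with trace $\Ric(u,u)$. Constant curvature $-1$ means that $R_u=-I$ for all $u$. Norms of matrices are Hilbert--Schmidt norms.

Lift the geodesic of $u$ to $\wM$, and let $\tau(u)\in(0,\infty]$ be the time at which the lift stops minimizing. Since the covering is regular, the choice of lift does not matter. In a parallel orthonormal frame, $R_{\phi_tu}$ becomes a matrix $R(t)$. Let $A$ solve $A''+RA=0$ with $A(0)=0$ and $A'(0)=I$. Put
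\[
j(u,t)=\det A(t)\quad\text{for }t<\tau(u),\qquad j(u,t)=0\quad\text{for }t\geq\tau(u).
\]
For $0<t<\tau(u)$ we have $j>0$, the matrix $U=A'A^{-1}$ is symmetric, and
\begin{equation}\label{riccati}
U'+U^2+R=0,\qquad(\ln j)'=\tr U.
\end{equation}
If $\tilde x\in\wM$ lies over $x\in M$, then
\begin{equation}\label{polar}
\vol B(\tilde x,r)=\int_0^r\int_{S_xM}j(u,t)\,du\,dt.
\end{equation}

The next three lemmas are the three steps listed in the introduction.

\begin{lemma}\label{rays}
Suppose that $j(u,t)\leq Ce^{ht}$ for all $u$ and $t$, where $h>0$. Then $v\leq h$. If $v=h$, the set
\[
E=\{u\in SM:\ e^{-ht}j(u,t)\not\to0\text{ as }t\to\infty\}
\]
meets every sphere $S_xM$ in a set of positive measure.
\end{lemma}

\begin{proof}
The inequality follows from \eqref{polar}. If $E\cap S_xM$ is a null set, dominated convergence gives $\int_{S_xM}j(u,t)\,du=o(e^{ht})$. Then $\vol B(\tilde x,r)=o(e^{hr})$, which contradicts Lemma \ref{growth} when $v=h$.
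\end{proof}

\begin{lemma}\label{ode}
Suppose that $\Ric\geq-(n-1)$ and that $e^{-(n-1)t}j(u,t)\not\to0$. Then $R(t)\to-I$ as $t\to\infty$.
\end{lemma}

\begin{proof}
The hypothesis implies $\tau(u)=\infty$. Put $Q=U-I$ and $f=\ln j-(n-1)t$. By \eqref{riccati}, $f'=\tr Q$ and
\begin{equation}\label{Q}
Q'+2Q+Q^2=-(R+I).
\end{equation}
Taking the trace gives
\[
(f'+2f)'\leq-|Q|^2.
\]
If $\int_1^\infty|Q|^2=\infty$, then $f'+2f\to-\infty$. For every $N$ the function $e^{2t}(f+N)$ is then eventually decreasing, so $\limsup f\leq-N$. Thus $f\to-\infty$, contrary to the hypothesis. We conclude that $\int_1^\infty|Q|^2<\infty$.

Given $\varepsilon>0$, choose a smooth function $\chi\geq0$ with integral $1$ and compact support in $(0,\varepsilon)$. By \eqref{Q} and an integration by parts,
\[
\int\chi(s)\bigl(R(t+s)+I\bigr)\,ds=\int\Bigl[\bigl(\chi'(s)-2\chi(s)\bigr)Q(t+s)-\chi(s)Q(t+s)^2\Bigr]ds.
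\]
The right side tends to $0$ as $t\to\infty$, because $\int_t^{t+\varepsilon}|Q|^2\to0$. Since $M$ is compact, $\nabla R$ is bounded, so $|R'|\leq C$. The left side is therefore within $C\varepsilon$ of $R(t)+I$. Hence $\limsup|R(t)+I|\leq C\varepsilon$ for every $\varepsilon>0$.
\end{proof}

\begin{lemma}\label{invariance}
Let $F\geq0$ be a continuous function on $SM$ that is given by a polynomial on each sphere $S_xM$. If
\[
Z=\{u\in SM:\ F(\phi_tu)\to0\text{ as }t\to\infty\}
\]
meets every $S_xM$ in a set of positive measure, then $F\equiv0$.
\end{lemma}

\begin{proof}
The flow preserves the Borel set $Z$ and the finite Liouville measure $du\,dx$. By dominated convergence,
\[
\int_ZF\,du\,dx=\int_ZF\circ\phi_t\,du\,dx\longrightarrow0,
\]
so $\int_ZF\,du\,dx=0$. Thus, for almost every $x$, the function $F$ vanishes on a subset of $S_xM$ of positive measure. Being real analytic on this connected sphere, it vanishes on all of $S_xM$. By continuity, $F\equiv0$.
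\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Bishop's inequality states that $j(u,t)\leq\sinh^{n-1}t$ when $\Ric\geq-(n-1)$. So Lemma \ref{rays} applies with $h=n-1$, and $v\leq n-1$. Suppose that $v=n-1$, and let
\[
F(u)=|R_u+I|^2=|R(\cdot,u)u|^2+2\Ric(u,u)+n-1.
\]
This is a polynomial in $u$ on each sphere. Lemma \ref{ode} says that $E\subset Z$. By Lemmas \ref{rays} and \ref{invariance}, $F\equiv0$, so $M$ has constant curvature $-1$. The converse follows from \eqref{polar}, since $j=\sinh^{n-1}t$ in $\mathbb H^n$.
\end{proof}

\begin{remark}\label{cover}
Equality also forces the covering to be universal. This is a special case of a theorem of Sambusetti \cite{S}. It can be seen here from the ergodicity of the Liouville measure on closed negatively curved manifolds \cite{A}. The set $\{\tau=\infty\}$ is closed and forward invariant, and it has positive measure because it contains $E$. So it has full measure and is all of $SM$. Then $\wM$ has no cut points and is diffeomorphic to $\mathbb R^n$.

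Thus, under the Ricci bound, $v=n-1$ exactly when $\wM$ is isometric to $\mathbb H^n$. The bottom of the spectrum of $\wM$ satisfies $\lambda_0\leq v^2/4$, so one recovers, as in \cite{LeW}, the theorem of X.~Wang \cite{W} that $\lambda_0=(n-1)^2/4$ only for $\wM=\mathbb H^n$.
\end{remark}

\section{The K\"ahler and quaternionic K\"ahler cases}

We treat the two cases together. In the K\"ahler case, let $\{J_\alpha\}$ consist of the complex structure alone. In the quaternionic case, let it be a standard local frame $J_1,J_2,J_3$ of the quaternionic structure. For $u\in SM$ define endomorphisms of $u^\perp$ by
\[
\Pi_uw=\sum_\alpha\langle w,J_\alpha u\rangle J_\alpha u,\qquad L_u=I+\Pi_u.
\]
Since $\Pi_u$ is an orthogonal projection, $L_u^{-1}=I-\frac12\Pi_u$ and $L_u^2=I+3\Pi_u$. The tensor $\sum_\alpha J_\alpha\otimes J_\alpha$ is globally defined and parallel. Hence $\Pi$ and $L$ are constant matrices in a parallel frame along a geodesic. The number $h=\tr L$ is $2m$ in the first case and $4m+2$ in the second.

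The hypotheses of Theorems \ref{kahler} and \ref{quat} both imply
\begin{equation}\label{mixed}
\tr(L_u^{-1}R_u)=\Ric(u,u)-\frac12\sum_\alpha K(u,J_\alpha u)\geq-h\qquad(u\in SM).
\end{equation}
Indeed, in the K\"ahler case \eqref{bisec} bounds the trace from below by $-2-2(m-1)=-2m$. A quaternionic K\"ahler manifold of dimension $4m\geq8$ and scalar curvature $-16m(m+2)$ satisfies the identities of Berger and Ishihara (see \cite[Section 1]{KLZ})
\[
\Ric(u,u)=-4(m+2),\qquad\sum_\alpha K(u,J_\alpha u)=-12,
\]
which give equality in \eqref{mixed}.

\begin{theorem}\label{general}
If \eqref{mixed} holds, then $v\leq h$. If moreover $v=h$, then $R_u=-L_u^2$ for all $u\in SM$.
\end{theorem}

\begin{proof}
The letter $C$ will denote constants independent of $u$ and $t$. By compactness, $j(u,t)\leq C$ for $t\leq1$. Suppose that $\tau(u)>1$, and on $[1,\tau(u))$ put
\[
Q=U-L,\qquad f=\ln j-ht,\qquad q=\tr(L^{-1}Q).
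\]
By \eqref{riccati}, $f'=\tr Q$ and
\begin{equation}\label{QL}
Q'+LQ+QL+Q^2=-(R+L^2).
\end{equation}
Multiply by $L^{-1}$ and take the trace. From \eqref{mixed} and $L^{-1}\geq\frac12I$ we get
\begin{equation}\label{weighted}
(q+2f)'\leq-\tfrac12|Q|^2.
\end{equation}
As $M$ is compact, $K\geq-b^2$ for some $b>0$, and the Hessian comparison theorem gives $U(t)\leq b\coth(bt)\,I$. So $Q\leq CI$ for $t\geq1$. It follows that $q\leq C$ and $f'-q=\frac12\tr(\Pi Q)\leq C$. We also have $f(1)\leq C$. Integrating \eqref{weighted} therefore yields
\begin{equation}\label{key}
f'(t)+2f(t)\leq C-\frac12\int_1^t|Q|^2\qquad(1\leq t<\tau(u)).
\end{equation}
In particular $e^{2t}(f-C/2)$ is nonincreasing, so $f\leq\max(f(1),C/2)$. Thus $e^{-ht}j$ is uniformly bounded, and Lemma \ref{rays} gives $v\leq h$.

Now suppose that $v=h$, and let $u\in E$. As in Lemma \ref{ode}, $f'+2f$ cannot tend to $-\infty$, so \eqref{key} gives $\int_1^\infty|Q|^2<\infty$. The second paragraph of the proof of that lemma applies with \eqref{QL} in place of \eqref{Q}, the term $2Q$ becoming $LQ+QL$. It shows that $R(t)+L^2\to0$.

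Finally, $F(u)=|R_u+L_u^2|^2$ is a polynomial on each sphere, since it is the squared norm of the endomorphism
\[
w\longmapsto R(w,u)u+w-\langle w,u\rangle u+3\sum_\alpha\langle w,J_\alpha u\rangle J_\alpha u
\]
of $T_xM$. Lemmas \ref{rays} and \ref{invariance} give $F\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{kahler} and \ref{quat}]
Theorem \ref{general} gives $v\leq h$, and in the case of equality it gives
\[
K(u,w)=-1-3\sum_\alpha\langle w,J_\alpha u\rangle^2
\]
for orthonormal $u,w$. Sectional curvatures determine the curvature tensor, so at each point this tensor is that of $\mathbb{CH}^m$, respectively $\mathbb{HH}^m$. The formula is invariant under parallel transport, so $\nabla R=0$. By Cartan's theorem, a complete simply connected manifold with $\nabla R=0$ is determined by its curvature tensor at one point. Hence the universal covering of $M$ is the model space.

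Conversely, in the model spaces $j=\det(L^{-1}\sinh(tL))$, and so $v=h$.
\end{proof}

Three comments are in order. First, the argument of Remark \ref{cover} shows here too that equality occurs only for the universal covering. Second, in the K\"ahler case we used only the single inequality $\Ric(u,u)-\frac12K(u,Ju)\geq-2m$. Its left side is a mixed curvature in the sense of Chu, Lee and Tam \cite{CLT}; comparison theorems under related conditions can be found in \cite{NZ,Kw}. Third, Ledrappier and Wang ask whether $\Ric\geq-2(m+1)$ suffices in Theorem \ref{kahler}. The present argument does not answer this, since the weight $L^{-1}$ is what turns the linear terms of \eqref{QL} into the derivative $2f'$.

\begin{thebibliography}{CRX}

\bibitem[A]{A} D. V. Anosov, \emph{Geodesic flows on closed Riemannian manifolds of negative curvature}, Proc. Steklov Inst. Math. \textbf{90} (1967).

\bibitem[Ch]{Ch} I. Chavel, \emph{Riemannian Geometry: A Modern Introduction}, 2nd ed., Cambridge Univ. Press, 2006.

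\bibitem[CRX]{CRX} L. Chen, X. Rong and S. Xu, \emph{Quantitative volume space form rigidity under lower Ricci curvature bound}, arXiv:1604.06986.

\bibitem[CLT]{CLT} J. Chu, M.-C. Lee and L.-F. Tam, \emph{K\"ahler manifolds and mixed curvature}, arXiv:2009.06297.

\bibitem[C+]{C} C. Connell, X. Dai, J. N\'u\~nez-Zimbr\'on, R. Perales, P. Su\'arez-Serrato and G. Wei, \emph{Maximal volume entropy rigidity for $\mathsf{RCD}^*(-(N-1),N)$ spaces}, arXiv:1809.06909.

\bibitem[FM]{FM} A. Freire and R. Ma\~n\'e, \emph{On the entropy of the geodesic flow in manifolds without conjugate points}, Invent. Math. \textbf{69} (1982), 375--392.

\bibitem[G]{G} L. W. Green, \emph{A theorem of E. Hopf}, Michigan Math. J. \textbf{5} (1958), 31--34.

\bibitem[H]{H} E. Hopf, \emph{Closed surfaces without conjugate points}, Proc. Nat. Acad. Sci. U.S.A. \textbf{34} (1948), 47--51.

\bibitem[K]{K} G. Knieper, \emph{Spherical means on compact Riemannian manifolds of negative curvature}, Differential Geom. Appl. \textbf{4} (1994), 361--390.

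\bibitem[KLZ]{KLZ} S. Kong, P. Li and D. Zhou, \emph{Spectrum of the Laplacian on quaternionic K\"ahler manifolds}, arXiv:0704.1851.

\bibitem[Kw]{Kw} K.-K. Kwong, \emph{Quantitative comparison theorems in Riemannian and K\"ahler geometry}, arXiv:1904.08595.

\bibitem[LeW]{LeW} F. Ledrappier and X. Wang, \emph{An integral formula for the volume entropy with applications to rigidity}, J. Differential Geom. \textbf{85} (2010), 461--477; arXiv:0911.0370.

\bibitem[LiW]{LiW} P. Li and J. Wang, \emph{Complete manifolds with positive spectrum, II}, J. Differential Geom. \textbf{62} (2002), 143--162.

\bibitem[Liu]{Liu} G. Liu, \emph{A short proof to the rigidity of volume entropy}, arXiv:1102.2019.

\bibitem[M]{M} A. Manning, \emph{Topological entropy for geodesic flows}, Ann. of Math. \textbf{110} (1979), 567--573.

\bibitem[NZ]{NZ} L. Ni and F. Zheng, \emph{Comparison and vanishing theorems for K\"ahler manifolds}, arXiv:1802.08732.

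\bibitem[P]{P} S. J. Patterson, \emph{The limit set of a Fuchsian group}, Acta Math. \textbf{136} (1976), 241--273.

\bibitem[Pe]{Pe} P. Petersen, \emph{Riemannian Geometry}, 3rd ed., Springer, 2016.

\bibitem[S]{S} A. Sambusetti, \emph{Asymptotic properties of coverings in negative curvature}, Geom. Topol. \textbf{12} (2008), 617--637.

\bibitem[W]{W} X. Wang, \emph{Harmonic functions, entropy, and a characterization of the hyperbolic space}, J. Geom. Anal. \textbf{18} (2008), 272--284.

\bibitem[Z]{Z} A. M. Zimmer, \emph{Compact asymptotically harmonic manifolds}, arXiv:1205.2271.

\end{thebibliography}
\end{document}
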